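\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\Hrm}{\mathsf{H}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{A Telescoping Proof of the Max-Min Fair DoF of Rate-Splitting
in Overloaded Multigroup Multicasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit rate-splitting (RS) beamforming from a multiantenna transmitter
to $M$ multicast groups of arbitrary sizes. Joudeh and Clerckx showed that
the max-min fair degrees of freedom (MMF-DoF) of this strategy equal
$1/(1+M-L)$, where $L$ is the largest number of groups that zero-forcing can
serve at once. We give a short, self-contained proof of their theorem. The
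new part is the converse. We sort the groups by the interference they
receive, set $L-1$ of them aside, and add up the rates of the others. The
sum telescopes. The argument needs no power exponents, no limits of
beamforming directions and no case analysis. It holds at every SNR, and so
determines the MMF rate to within a constant independent of the SNR. The
MMF-DoF of classical beamforming follow in a few more lines.
\end{abstract}

\section{Introduction}
Multicast beamforming was studied for a single group of receivers in
\cite{Sidiropoulos} and for several co-channel groups in \cite{Karipidis}.
With several groups, a beam aimed at one of them disturbs the others. If the
antennas are too few to null this interference, the system is called
overloaded, and its max-min fair (MMF) rate may stop growing with the
transmit power. Rate-splitting (RS) avoids this by moving part of each
message into a stream that every receiver decodes and cancels.

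Joudeh and Clerckx brought RS to multigroup multicasting in \cite{JC16},
where they gave a lower bound on the MMF degrees of freedom (MMF-DoF) for
groups of equal size. They found the exact value, for all group sizes, in
\cite[Proposition~3]{JC17}. Yin and Clerckx \cite{Yin} carried the DoF
analysis over to imperfect channel knowledge, again working with power
exponents. Unicast counterparts appear in \cite{JCrobust,NOMA}.

\emph{Motivation}: The scheme that attains the MMF-DoF is simple, and the
work lies in the converse. The converse in \cite{JC17}, which is the only one
we know of for general group sizes, first assigns a limiting power exponent
and a limiting direction to each beam. A lemma then counts the groups that
each beam must disturb, treating three ranges of the beam index separately.
Finally, a subset of groups is assembled from the victims of the strongest
beam, the smallest group, and one victim of that group's beam. This last step
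distinguishes whether the two beams coincide and which of two exponents is
larger. We show that these steps can be replaced by one sorting of the groups.

\emph{Contributions}: We prove \cite[Proposition~3]{JC17} for all numbers of
antennas and all group sizes, using only elementary linear algebra. Once the
groups are sorted by received interference, the signal power of each selected
group is at most a constant times the interference level of the next. Their
rates therefore add up to at most the rate of one link, plus a constant. This
is an inequality for each fixed choice of beamformers, so it also sharpens
the $o(\log P)$ error in the DoF statement to $O(1)$. As a by-product, we
recover the result on classical beamforming in \cite[Proposition~1]{JC17}.

The DoF formulas and the achievability schemes are due to \cite{JC17}. So are
the dimension count and the idea of bounding the minimum rate by an average
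over $1+M-L$ groups that include the smallest. Cancelling terms along a chain
of interfering links is familiar from the cycle bounds for treating
interference as noise \cite{Geng}, and a two-link instance appears in
\cite{JC16}. What we add is the choice of the chain by sorting, and the
resulting finite-SNR converse. No result from these works is assumed.

\emph{Organization}: Section~\ref{sec:model} fixes the model.
Section~\ref{sec:RS} states the main result and contains its entire proof.
Classical beamforming is treated in Section~\ref{sec:NoRS} and the Appendix,
and Section~\ref{sec:end} closes the paper.

\emph{Notation}: Bold letters are column vectors, calligraphic letters
usually denote sets, and $(\cdot)^{\Hrm}$ is the conjugate transpose.
Logarithms are to base $2$. An $O(1)$ term is bounded in absolute value for
$P\geq1$, by a constant that may depend on the channels and the grouping.

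\section{System Model}\label{sec:model}
A transmitter with $N$ antennas and power budget $P$ serves $K$
single-antenna users. The users are partitioned into nonempty groups
$\G_1,\ldots,\G_M$, each of which requests its own message. We write $\mu(k)$
for the group of user $k$ and $G_m=|\G_m|$, and number the groups so that
$G_1\leq\cdots\leq G_M$. When $\mathbf{x}\in\mathbb{C}^N$ is sent, user $k$
observes $y_k=\h_k^{\Hrm}\mathbf{x}+n_k$. After rescaling the channels, the
noise $n_k$ is $\mathcal{CN}(0,1)$. The channels are fixed and known to the
transmitter, and we put $\beta=\max_k\|\h_k\|^2$.

\begin{assumption}\label{as:generic}
Any $N$ or fewer of the vectors $\h_1,\ldots,\h_K$ are linearly independent.
\end{assumption}

This is the probability-one event on which the analysis of \cite{JC17} takes
place. Define
\begin{equation}\label{eq:L}
N_l=1+\sum_{m=2}^{l}G_m,\qquad L=\max\{l\leq M: N_l\leq N\}.
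\end{equation}
Since $N_1=1$, we have $1\leq L\leq M$. The number $L$ is denoted by
$M_{\mathrm{D}}^{\star}$ in \cite{JC17}.

\section{Rate-Splitting Beamforming}\label{sec:RS}
\subsection{Problem Formulation}
The transmitter sends
$\mathbf{x}=\p_{\mathrm c}s_{\mathrm c}+\sum_{m=1}^M\p_ms_m$, with independent
unit-power Gaussian streams. Each user decodes and cancels the common stream
$s_{\mathrm c}$ (the degraded stream of \cite{JC17}), and then decodes the
designated stream of its group. With
\begin{equation}\label{eq:I}
I_k=1+\sum_{j\neq\mu(k)}|\h_k^{\Hrm}\p_j|^2,
\end{equation}
where $j$ ranges over groups, user $k$ supports the rates
\begin{align}
R_k^{\mathrm c}&=\log\Big(1+\frac{|\h_k^{\Hrm}\p_{\mathrm c}|^2}
{I_k+|\h_k^{\Hrm}\p_{\mu(k)}|^2}\Big),\label{eq:Rc}\\
R_k&=\log\Big(1+\frac{|\h_k^{\Hrm}\p_{\mu(k)}|^2}{I_k}\Big).\label{eq:Rk}
\end{align}
Group $m$ receives a share $C_m$ of the common rate. Optimizing over the beams
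and the shares gives the MMF rate
\begin{equation}\label{eq:problem}
\mathcal{R}_{\mathrm{RS}}(P):
\begin{cases}
\max & \min_m\big(C_m+\min_{k\in\G_m}R_k\big)\\
\text{s.t.} & \sum_mC_m\leq R_k^{\mathrm c}\quad\text{for all }k\\
& C_m\geq0\quad\text{for all }m\\
& \|\p_{\mathrm c}\|^2+\sum_m\|\p_m\|^2\leq P.
\end{cases}
\end{equation}

\subsection{DoF Analysis}
The limit in the following statement is \cite[Proposition~3]{JC17}.

\begin{proposition}\label{prop:RS}
Under Assumption~\ref{as:generic},
\begin{equation}\label{eq:main}
\mathcal{R}_{\mathrm{RS}}(P)=\frac{\log P}{1+M-L}+O(1).
\end{equation}
In particular, the MMF-DoF of RS beamforming are
\[
\lim_{P\to\infty}\frac{\mathcal{R}_{\mathrm{RS}}(P)}{\log P}=\frac{1}{1+M-L}.
\]
\end{proposition}

\subsubsection{Achievability of Proposition~\ref{prop:RS}}\label{sec:ach}
We use the partitioned scheme of \cite{JC17}. Given any set of at most $N-1$
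users, there is a unit vector orthogonal to their channels and to no other
channel. Indeed, by Assumption~\ref{as:generic} no other channel lies in their
span. Each other channel thus excludes only a proper subspace of the
orthogonal complement, and finitely many proper subspaces cannot cover it.

For $m\leq L$, let $\w_m$ be such a vector for the users of the groups in
$\{1,\ldots,L\}\setminus\{m\}$. There are at most $N_L-1\leq N-1$ of them. Let
$\w_{\mathrm c}$ be such a vector for the empty set. With $\alpha=1/(1+M-L)$
and $P\geq1$, choose
\[
\p_{\mathrm c}=\sqrt{P/2}\,\w_{\mathrm c},\qquad
\p_m=\sqrt{P^{\alpha}/(2L)}\,\w_m\quad(m\leq L),
\]
and $\p_m=\mathbf{0}$ for $m>L$. The total power is at most $P$.

Users in groups $1,\ldots,L$ have $I_k=1$, and so
$R_k\geq\alpha\log P-O(1)$. For every user, the denominator in \eqref{eq:Rc}
is at most $(1+\beta)P^{\alpha}$, and so
$R_k^{\mathrm c}\geq(1-\alpha)\log P-O(1)$. Set $C_m=0$ for $m\leq L$, and
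divide $\min_kR_k^{\mathrm c}$ equally among the other $M-L$ groups, if there
are any. Since $1-\alpha=(M-L)\alpha$, every group obtains at least
$\alpha\log P-O(1)$.

\subsubsection{Converse of Proposition~\ref{prop:RS}}\label{sec:conv}
The channels enter through the fact that a beam cannot be hidden from $N$
users at once.

\begin{lemma}\label{lem:span}
There is a constant $\kappa\geq0$, depending only on the channels, such that
for every set $\mathcal{A}$ of at least $N$ users, every user $i$ and every
$\vv\in\mathbb{C}^N$,
\[
|\h_i^{\Hrm}\vv|^2\leq\kappa\max_{k\in\mathcal{A}}|\h_k^{\Hrm}\vv|^2.
\]
\end{lemma}
\begin{proof}
The channels of $\mathcal{A}$ span $\mathbb{C}^N$, so we can fix an expansion
$\h_i=\sum_{k\in\mathcal{A}}a_k\h_k$. The triangle inequality gives the claim
with the constant $(\sum_k|a_k|)^2$. Let $\kappa$ bound these constants over
the finitely many pairs $(i,\mathcal{A})$.
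\end{proof}

The group sizes enter only through the following consequence of \eqref{eq:L}:
\begin{quote}
$(\ast)$ Any $L$ of the groups $2,\ldots,M$ together contain at least $N$
users.
\end{quote}
If $L$ such groups exist, then $L<M$, and they contain at least
$G_2+\cdots+G_{L+1}=N_{L+1}-1\geq N$ users.

Fix any feasible point of \eqref{eq:problem}, with objective value $t$. For
$m\geq2$, let $k_m$ be a user with the largest $I_k$ in $\G_m$, and put
$Z_m=I_{k_m}$. Let $k_1$ be any user in $\G_1$, and put $Z_1=1\leq I_{k_1}$.
Renumber the groups $2,\ldots,M$, which does not affect $(\ast)$, so that
\[
1=Z_1\leq Z_2\leq\cdots\leq Z_M.
\]
We add up the rates of the $1+M-L$ groups in
\[
\mathcal{S}=\{1\}\cup\{L+1,\ldots,M\}.
\]

Let $m<n$ be consecutive elements of $\mathcal{S}$. The $L$ groups in
$\{2,\ldots,L\}\cup\{n\}$ do not include group $m$, and their indices are at
most $n$. Each of their users therefore satisfies
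$|\h_k^{\Hrm}\p_m|^2\leq I_k\leq Z_n$. By $(\ast)$ and Lemma~\ref{lem:span},
$|\h_{k_m}^{\Hrm}\p_m|^2\leq\kappa Z_n$. As $Z_m\leq Z_n$, this gives
\begin{equation}\label{eq:step}
R_{k_m}\leq\log\Big(1+\kappa\frac{Z_n}{Z_m}\Big)
\leq\log\frac{Z_n}{Z_m}+\log(1+\kappa).
\end{equation}

Let $\ell$ be the last element of $\mathcal{S}$. By \eqref{eq:Rc} and
\eqref{eq:Rk}, $R_k^{\mathrm c}+R_k$ is the logarithm of the total received
power, noise included, divided by $I_k$. That power is at most $1+\beta P$, so
\begin{equation}\label{eq:top}
R_{k_\ell}^{\mathrm c}+R_{k_\ell}\leq\log\frac{1+\beta P}{Z_\ell}.
\end{equation}

Finally, $t\leq C_m+R_{k_m}$ for each $m$, and
$\sum_{m\in\mathcal{S}}C_m\leq R_{k_\ell}^{\mathrm c}$. Adding \eqref{eq:top}
to the $M-L$ inequalities \eqref{eq:step}, the $Z$'s cancel and we obtain
\begin{align}
(1+M-L)\,t&\leq R_{k_\ell}^{\mathrm c}+\sum_{m\in\mathcal{S}}R_{k_m}\nonumber\\
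&\leq\log(1+\beta P)+(M-L)\log(1+\kappa).\label{eq:bound}
\end{align}
The right-hand side does not depend on the feasible point, and equals
$\log P+O(1)$. This proves Proposition~\ref{prop:RS}.\hfill$\square$

\subsubsection{Insight}
On a logarithmic power axis, \eqref{eq:step} says that group $m$ can use only
the interval from its own interference level $Z_m$ up to the next level
$Z_n$, apart from a bounded margin. The last group and the common stream share
the interval from $Z_\ell$ up to $P$. These intervals do not overlap, so the
groups in $\mathcal{S}$ share one DoF, as they would with a single transmit
antenna.

Sorting is what removes the case distinctions. The groups set aside are the
$L-1$ least interfered among $2,\ldots,M$. Together with any later group $n$
they span the transmit space, while none of them has a level above $Z_n$.
Every beam meant for a group outside this collection is then controlled by
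$Z_n$, and there is no need to know which beam is strongest or whom it
disturbs. The smallest group is left out of $(\ast)$ because $L$ groups that
include it may have fewer than $N$ users. It goes at the bottom of the chain,
where noise alone supplies the level $Z_1$.

\section{Designated (Classical) Beamforming}\label{sec:NoRS}
Classical beamforming is \eqref{eq:problem} with $\p_{\mathrm c}=\mathbf{0}$
and all $C_m=0$. Denote its MMF rate by $\mathcal{R}(P)$. The next statement,
which is not needed for Proposition~\ref{prop:RS}, contains
\cite[Proposition~1]{JC17}. The threshold $N_{M-1}+G_1$ used there equals
$1+K-G_M$.

\begin{proposition}\label{prop:NoRS}
Under Assumption~\ref{as:generic} and for $M\geq2$,
\[
\mathcal{R}(P)=
\begin{cases}
\log P+O(1), & N\geq N_M\\
\frac12\log P+O(1), & K-G_M<N<N_M\\
O(1), & N\leq K-G_M.
\end{cases}
\]
\end{proposition}

The converse is in the Appendix. For achievability, start from the scheme of
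Section~\ref{sec:ach} and delete the common stream. In the first regime $L=M$,
and this already suffices. In the second, $N\geq1+K-G_M\geq N_{M-1}$, so
$L=M-1$ and $\alpha=1/2$. As in \cite{JC17}, give the freed power $P/2$ to
$\p_M$, in a direction orthogonal to the channels of the $K-G_M\leq N-1$ users
outside $\G_M$ and to no other channel. The first $M-1$ groups are unaffected.
Users in $\G_M$ have $I_k\leq(1+\beta)P^{1/2}$, and hence
$R_k\geq\frac12\log P-O(1)$. In the third regime the lower bound $0$ is enough.

\section{Conclusion and Future Work}\label{sec:end}
The MMF-DoF of RS beamforming follow from sorting the groups by interference
and summing one inequality along the sorted list. The resulting bound
\eqref{eq:bound} holds at every SNR, and the partitioned scheme of \cite{JC17}
meets it to within a constant. Like the original theorem, it concerns the
strategy \eqref{eq:problem} and not the capacity of the underlying compound
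broadcast channel, for which see \cite{Gou}. We have not tried to optimize
$\kappa$, which can be large for nearly dependent channels. It would also be
of interest to apply the sorting argument under the imperfect channel
knowledge considered in \cite{Yin}.

\appendix[Converse of Proposition~\ref{prop:NoRS}]
The first two regimes have $L=M$ and $L=M-1$, so their upper bounds follow
from $\mathcal{R}(P)\leq\mathcal{R}_{\mathrm{RS}}(P)$ and
Proposition~\ref{prop:RS}. Suppose that $N\leq K-G_M$, and fix any feasible
beams. Let $i$ be a user with the largest $I_i$ among all $K$ users, and let
$m=\mu(i)$. At least $K-G_M\geq N$ users lie outside $\G_m$, and each of them
satisfies $|\h_k^{\Hrm}\p_m|^2\leq I_k\leq I_i$. Lemma~\ref{lem:span} gives
$|\h_i^{\Hrm}\p_m|^2\leq\kappa I_i$, that is, $R_i\leq\log(1+\kappa)$. Hence
$\mathcal{R}(P)\leq\log(1+\kappa)$ for all $P$.\hfill$\square$

\end{document}
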